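\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\a}{\alpha}
\renewcommand{\d}{\delta}
\renewcommand{\l}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ls}{\lesssim}

\begin{document}

\title[Bubbling on half spheres]{Bubbling for the Nirenberg problem on half spheres:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahmedou and Ben Ayed described the blow up of bounded energy solutions, with zero weak limit, of the subcritical Nirenberg problem on half spheres of dimension $n\ge5$. Interior blow up points are simple, whereas boundary bubbles may cluster according to a Kirchhoff--Routh function. We give a short proof of their theorem. After reflection across the equator, one pointwise inequality yields all the balancing conditions with a common error term. The size of a cluster is then found by subtracting the conditions at its two most distant points.

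\medskip
\noindent\textbf{AMS subject classification:} 35B44, 35J61, 58J05.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main result}

Nirenberg's problem asks which functions $K$ are scalar curvatures of conformal metrics on the round sphere. Its equation is critical for the Sobolev embedding and need not be solvable \cite{KW}. It is therefore common to lower the exponent by $\e>0$ and to study the solutions as $\e\to0$. On closed spheres, and for generic $K$, each blow up point carries a single bubble. See Li \cite{Li} for $n=3,4$, and Malchiodi and Mayer \cite{MM} for $n\ge5$, bounded energy and zero weak limit.

On the half sphere with minimal boundary the subcritical problem is
\[
(\mathcal P_\e)\qquad Lu=Ku^{p-\e},\quad u>0\ \text{ in }\Sn_+,\qquad \partial_\nu u=0\ \text{ on }\partial\Sn_+,
\]
where $L=-\Delta+\frac{n(n-2)}4$, $p=\frac{n+2}{n-2}$ and $\nu$ is the outward normal. For $n=3$ blow up is again simple \cite{Li2,DMO}. For $n\ge5$, Ahmedou and Ben Ayed constructed solutions with several bubbles at one boundary point \cite{ABb}. In \cite{AB} they classified the possible behaviors under two hypotheses:

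\smallskip
\noindent\textbf{(H1)} At each critical point of $K$ in $\Sn_+$, $D^2K$ is invertible and $\Delta K\ne0$.

\noindent\textbf{(H2)} At each critical point of $K_1:=K|_{\partial\Sn_+}$, $D^2K_1$ is invertible and $\partial_\nu K\ne0$.
\smallskip

Our purpose is to give a short proof of their main result, \cite[Theorem 1.1]{AB}. For $a\in\Sn\subset\R^{n+1}$ and $\l\ge1$ define the \emph{bubble}
\[
\d_{a,\l}(x)=c_0\big(\l+\l^{-1}-(\l-\l^{-1})\,a\cdot x\big)^{-\frac{n-2}2},\qquad c_0=(n(n-2))^{\frac{n-2}4}.
\]
It solves $L\d=\d^p$. As in \cite{AB}, a blow up point is \emph{isolated simple} if exactly one bubble concentrates there, and \emph{non simple} otherwise. Put $\g=4\Gamma(n)/((n-2)\Gamma(n/2)^2)$ and
\begin{equation}\label{kappa}
\kappa_1=\frac8{(n-2)^2},\qquad
\kappa_2=\frac{4\,\Gamma(\frac{n-1}2)}{(n-2)\sqrt\pi\,\Gamma(\frac n2)},\qquad
\kappa_3=\g^{-\frac1n}\Big(\frac{\kappa_2}2\Big)^{\frac{n-2}n}.
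\end{equation}

\begin{thm}\label{main}
Let $n\ge5$ and let $0<K\in C^2(\overline{\Sn_+})$ satisfy (H1) and (H2). Let $(u_\e)$, $\e\to0^+$, be a sequence of solutions of $(\mathcal P_\e)$, bounded in $H^1(\Sn_+)$, with $u_\e\rightharpoonup0$. Then $u_\e$ blows up and, along a subsequence,
\[
u_\e=\sum_i K(a_i)^{-\frac{n-2}4}\d_{a_i,\l_i}+v_\e,\qquad v_\e\to0\ \text{ in }H^1(\Sn_+).
\]
The sum is finite and nonempty, and its parameters, which depend on $\e$, have the following properties.
\begin{enumerate}
\item[(a)] If $a_i\in\Sn_+$, then $a_i$ tends to a critical point $y$ of $K$ with $\Delta K(y)<0$. This point is isolated simple, $\l_i\,d(a_i,y)$ is bounded, and
\[
\l_i^2=-\kappa_1\frac{\Delta K(y)}{K(y)}\,\frac{1+o(1)}\e .
\]
\item[(b)] If $a_i\in\partial\Sn_+$, then $a_i$ tends to a critical point $z$ of $K_1$ with $\partial_\nu K(z)>0$, and
\[
\l_i=\kappa_2\frac{\partial_\nu K(z)}{K(z)}\,\frac{1+o(1)}\e .
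\]
\item[(c)] Let $a_1,\dots,a_m$ be the points tending to a boundary blow up point $z$. Either $z$ is isolated simple and $d(a_1,z)/\e$ is bounded, or $z$ is non simple and $d(a_i,z)/\e\to\infty$ for all $i\le m$ with at most one exception.
\item[(d)] In the non simple case $d(a_i,z)=O(\e^{(n-2)/n})$ for all $i\le m$, and the vectors
\[
b_i=\kappa_3\,\frac{(\partial_\nu K(z))^{\frac{n-2}n}}{K(z)^{\frac{n-1}n}}\;\frac{a_i-(a_i\cdot z)z}{\e^{\frac{n-2}n}}\in T_z\partial\Sn_+
\]
converge to distinct limits, which form a critical point of
\[
\cF_{z,m}(\xi_1,\dots,\xi_m)=\frac12\sum_{i}D^2K_1(z)(\xi_i,\xi_i)+\sum_{i<j}\frac1{|\xi_i-\xi_j|^{n-2}}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
The statement differs from the one in the arXiv version of \cite{AB} in three respects.
\begin{enumerate}
\item[(i)] We need $K\in C^2$ instead of $C^3$.
\item[(ii)] The formulas printed there for the three constants evaluate to $\kappa_1/2$, $\kappa_2$ and $1/\kappa_3$. The values \eqref{kappa} are derived below.
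\item[(iii)] Alternative (c) is worded there for a single index. The form above is the one proved in \cite[Lemmas 3.12 and 3.13]{AB}. The exceptional index does occur; see Remark \ref{exception}.
\end{enumerate}
\end{rem}

We keep the general plan of \cite{AB}, which goes back to Bahri \cite{B} and is also that of \cite{MM}: test the equation against derivatives of the bubbles, and study the least concentrated bubbles first. The way we compare interior and boundary speeds also comes from \cite{AB}. The proof there rests on gradient expansions from \cite{ABb}, lemmas from \cite{ABa} and a long discussion of cases. Three changes remove most of this work.

First, we reflect the solution across the equator. The function $K$ becomes merely Lipschitz, but projected bubbles and the Green function are no longer needed. The interaction of two bubbles is then an exact function of one conformal invariant, so the direction of its gradient is known without error.

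Second, the single pointwise inequality \eqref{key} gives both the bound on the remainder and all the balancing conditions. Its error has no logarithmic loss, so no second expansion is required for (c).

Third, the barycentric vector field of \cite{AB} is replaced by a subtraction. The two most distant points of a cluster are pulled in opposite directions by the other bubbles, while $K$ acts on both in nearly the same way.

The reflection, the conformal invariant and the use of extreme points for attractive forces are classical devices. Splitting space according to the largest bubble, and induction from the most concentrated bubble, are familiar from the stability theory of the Sobolev inequality \cite{FG,DSW}. Apart from textbook facts we quote only two results in the proof: the profile decomposition of bounded sequences in $H^1$, and the classification of solutions of $LV=V^p$.

Section \ref{s2} decomposes the reflected solution into bubbles. Section \ref{s3} derives the balancing conditions and proves Theorem \ref{main}. The appendix contains three elementary computations on bubbles.

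\section{Reflection and parametrization of the solutions}\label{s2}

We omit the index $\e$ and pass to subsequences freely. In particular all points converge, and every ratio that we consider has a limit in $[0,\infty]$. We write $A\ls B$ if $A\le CB$ with $C$ independent of $\e$, and $A\asymp B$ if also $B\ls A$. Throughout, $k=(n-2)/2$.

Extend $u$ and $K$ evenly to $\Sn$. By the Neumann condition, $u$ is a weak solution of $Lu=Ku^{p-\e}$ on $\Sn$. The function $K$ is Lipschitz, and $C^2$ on each closed hemisphere. On the equator, $\n K$ denotes the gradient from the side of $\Sn_+$. By (H2),
\begin{equation}\label{equator}
|\n K|\ge c>0\quad\text{near the equator.}
\end{equation}
Integrals are over $\Sn$ unless indicated, $\langle f,h\rangle=\int fLh$, and $\|f\|^2=\langle f,f\rangle$.

A conformal map $\phi$ of $\Sn$ acts by $T_\phi f=|\phi'|^kf\circ\phi$. This is an isometry of $H^1$ and of $L^{p+1}$, and it permutes the bubbles transitively. We say that a sequence $\phi$ \emph{diverges} if it leaves every compact subset of the conformal group. In that case $T_\phi f\rightharpoonup0$ for each fixed $f$. For bubbles $\d_i=\d_{a_i,\l_i}$ put $t_i=2/\l_i$ and
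\begin{equation}\label{q}
q_{ij}=\frac{\l_i}{\l_j}+\frac{\l_j}{\l_i}+\frac14(\l_i-\l_i^{-1})(\l_j-\l_j^{-1})|a_i-a_j|^2,\qquad \e_{ij}=q_{ij}^{-k}.
\end{equation}
The number $q_{ij}$ is conformally invariant (Lemma \ref{two}). Let $\cZ_i$ consist of $\d_i$, $t_i\partial_{t_i}\d_i$ and the components of $t_i\n_{a_i}\d_i$.

Here are the two results that we quote.

\smallskip
\noindent\emph{Profile decomposition} (G\'erard \cite{G}, see also \cite{So}; we transfer it from $\R^n$ by stereographic projection). If $u$ is a bounded sequence in $H^1(\Sn)$, then along a subsequence there are at most countably many $V_j\ne0$, and sequences of conformal maps $\phi_j$, such that $T_{\phi_j}u\rightharpoonup V_j$, $\phi_i^{-1}\phi_j$ diverges for $i\neq j$, $\sum\|V_j\|^2<\infty$, and
\[
\lim_{J\to\infty}\ \limsup\Big\|u-\sum_{j\le J}T_{\phi_j}^{-1}V_j\Big\|_{L^{p+1}}=0.
\]

\noindent\emph{Classification} (Obata \cite{O}, with the regularity theorem of \cite{T}). Every nonzero solution $0\le V\in H^1(\Sn)$ of $LV=V^p$ is a bubble.
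\smallskip

They give a decomposition of the type found by Struwe \cite{St} and by Bahri and Coron \cite{BC}.

\begin{pro}\label{dec}
Along a subsequence, $u=\sum_{i=1}^N\a_i\d_i+v$ with $N\ge1$ and
\begin{equation}\label{par}
\|v\|\to0,\quad \l_i\to\infty,\quad \e_{ij}\to0,\quad \l_i^\e\ls1,\quad \a_i^{p-1}K(a_i)\l_i^{-k\e}\to1 .
\end{equation}
The reflection permutes the terms $\a_i\d_i$, and $\langle v,Z\rangle=0$ for all $Z\in\bigcup_i\cZ_i$.
\end{pro}

\begin{proof}
Let $T_\phi u\rightharpoonup V$ be a profile. Since $u\rightharpoonup0$, $\phi$ diverges. Up to rotations it is a dilation, in stereographic coordinates, by a factor $\mu\to0$. So locally uniformly off one point, $\phi$ tends to a constant $\bar a$ and $|\phi'|\asymp\mu$. Passing to the limit in
\[
L(T_\phi u)=(K\circ\phi)\,|\phi'|^{k\e}\,(T_\phi u)^{p-\e}
\]
gives $LV=\theta K(\bar a)V^p$ with $\theta=\lim\mu^{k\e}\le1$. This holds on all of $\Sn$, because a point has zero capacity. Hence $\theta>0$, and $T_\phi^{-1}V=\a\d_{a,\l}$ with $\a^{p-1}\theta K(\bar a)=1$, $a\to\bar a$ and $\l\asymp1/\mu$. As $\a$ is bounded below independently of the profile, there are finitely many profiles. Thus $v=u-\sum\a_i\d_i\to0$ in $L^{p+1}$, and
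\[
\|v\|^2=\int v\Big(Ku^{p-\e}-\sum\a_i\d_i^p\Big)\ls\|v\|_{L^{p+1}}\to0 .
\]
This proves \eqref{par}. Also $\|u\|^2=\int Ku^{p+1-\e}\ls\|u\|^{p+1-\e}$, so $\|u\|\gtrsim1$ and $N\ge1$.

Such a decomposition is unique up to order and up to $o(1)$ in each term. Indeed, given two of them, make one bubble of the first constant by a conformal map and take weak limits. At most one term of the second has a nonzero weak limit. So exactly one has, and it converges strongly to the same limit.

Since $u$ is even, the reflection therefore permutes the terms up to $o(1)$, by an involution $i\mapsto i^*$. We make this symmetry exact by changing the terms by $o(1)$. When $i=i^*$, this means moving $a_i$ a distance $o(t_i)$ onto the equator.

Finally, minimize $\|u-\sum\a_i'\d_i'\|$ over the compact set of families with the same symmetry and with $\|\a_i'\d_i'-\a_i\d_i\|\le\frac12\|\a_i\d_i\|$. By Lemma \ref{two}, the invariant $q$ of the pair $\d_i,\d_i'$ is bounded on this set. By uniqueness, a minimizer satisfies $\a_i'\d_i'-\a_i\d_i\to0$. So the constraints are inactive and \eqref{par} persists; we drop the primes. By minimality $v$ is orthogonal to the even part of each $Z$. Being even, it is also orthogonal to the odd part.
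\end{proof}

We call $i$ a \emph{boundary index} if $a_i$ lies on the equator, and an \emph{interior index} otherwise. In the latter case let $d_i$ be the distance from $a_i$ to the equator. Applying \eqref{q} to $\d_i$ and its mirror image gives
\begin{equation}\label{mirror}
(t_i/d_i)^{n-2}\asymp\e_{ii^*}\to0 .
\end{equation}

The next inequality is due to Bahri \cite[Proposition 3.1]{B}; we include a proof.

\begin{lem}\label{coer}
$p\sum_i\int\d_i^{p-1}v^2\le\big(\frac n{n+4}+o(1)\big)\|v\|^2$.
\end{lem}

\begin{proof}
Normalize $\|v\|=1$. Choose conformal isometries $T_i$ that make $\d_i$ constant, and let $T_iv\rightharpoonup v_i$. The functions $T_i^{-1}v_i$ are asymptotically orthogonal, so $\sum\|v_i\|^2\le1$ by Bessel's inequality. Each $v_i$ is orthogonal to the spherical harmonics of degree $0$ and $1$, and the next eigenvalue of $L$ is $(k+2)(k+3)$. By Rellich's theorem,
\[
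p\int\d_i^{p-1}v^2\to(k+1)(k+2)\int v_i^2\le\frac{k+1}{k+3}\|v_i\|^2.\qedhere
\]
\end{proof}

\section{Solutions with zero weak limit}\label{s3}

Put $\ell=\log K$, $\ell_1=\log K_1$, $\s_i=\sum_{j\ne i}\e_{ij}$ and $\s=\max\s_i$. All errors will be measured by
\[
R=\s^{\frac n{n-2}}+\sum_i\omega_i^2,\qquad\text{where}\quad\omega_i=\e+t_i|\n K(a_i)|+t_i^2 .
\]
Note that $R\to0$.

\subsection{Control of the infinite dimensional part}

Define
\[
g_i=\log\big(K\a_i^{p-1-\e}\d_i^{-\e}\big),\qquad\text{so that}\quad K(\a_i\d_i)^{p-\e}=e^{g_i}\a_i\d_i^p .
\]
Since $\l_i^{-k}\ls\d_i\ls\l_i^k$, \eqref{par} shows that $\d_i^{\e}\asymp1$, that $g_i$ is uniformly bounded, and that $G:=\max_i|g_i(a_i)|\to0$.

\begin{pro}\label{test}
We have $\|v\|^2+G^2\ls R$ and, for $Z\in\cZ_i$,
\begin{equation}\label{tested}
\a_i\int g_i\d_i^pZ+p\sum_{j\ne i}\a_j\int\d_i^{p-1}Z\,\d_j=O(R).
\end{equation}
\end{pro}

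\begin{proof}
Let $M_1(x)\ge M_2(x)$ be the two largest of the numbers $\d_j(x)$, with $M_2=0$ if $N=1$. Set
\begin{gather*}
\cE_0=\sum_j(\e^2+g_j^2)\d_j^{p+1}+M_1^{p-1}M_2^2+M_1M_2^p,\qquad
\cE=\cE_0+M_1^{p-1}v^2+|v|^{p+1},\\
A_i=\a_ig_i\d_i^p+p\,\d_i^{p-1}(u-\a_i\d_i).
\end{gather*}

\emph{Step 1.} We claim that $Lv=Ku^{p-\e}-\sum\a_j\d_j^p$ satisfies, for every $i$,
\begin{equation}\label{key}
\d_i\,|Lv-A_i|\ls\cE\qquad\text{on }\Sn .
\end{equation}
For $0<\eta\le1$, the bound $M_1^{-\e}\ls1$ gives
\begin{equation}\label{large}
|Lv|+|A_i|\le C_\eta|v|^p\qquad\text{where }|v|>\eta M_1 .
\end{equation}
So it suffices to consider a point where $|v|\le M_1$. Let $\d_j=M_1$ there, and write $u=\a_j\d_j(1+h)$. Then $h\ge-1$ and $|h|\ls(M_2+|v|)/M_1\ls1$. By Taylor's formula,
\[
Ku^{p-\e}=\a_j\d_j^p\,e^{g_j}(1+h)^{p-\e}=\a_j\d_j^p\big(1+g_j+ph+O(\e^2+g_j^2+h^2)\big).
\]
The other bubbles contribute $O(M_2^p)$ to $Lv$. Hence
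\begin{equation}\label{small}
Lv=A_j+O(\cE/M_1).
\end{equation}
This is \eqref{key} for $i=j$. If $i\ne j$, then $\d_i\le M_2$, and \eqref{key} follows from \eqref{small} and
\[
\d_i\big(|A_j|+|A_i|\big)\ls M_1^{p-1}M_2\big(|g_j|M_1+M_2+|v|\big)+M_1M_2^p\ls\cE .
\]

\emph{Step 2.} Where $|v|\le\eta M_1$, \eqref{small} gives
\[
vLv\le pM_1^{p-1}v^2+CM_1^{p-1}\big(|g_j|M_1+M_2\big)|v|+C\eta\,\cE .
\]
Using Young's inequality there and \eqref{large} elsewhere, we get on all of $\Sn$
\[
vLv\le(p+C\eta)M_1^{p-1}v^2+C_\eta\big(\cE_0+|v|^{p+1}\big).
\]
Fix $\eta$ small and integrate. Since $\int|v|^{p+1}=o(\|v\|^2)$, Lemma \ref{coer} yields $\|v\|^2\ls\int\cE_0$, and so $\int\cE\ls\int\cE_0$.

For $Z\in\cZ_i$ we have $|Z|\ls\d_i$ by \eqref{chart}, and $LZ$ is a nonzero multiple of $\d_i^{p-1}Z$. Thus $\int ZLv=\int\d_i^{p-1}Zv=0$. The left side of \eqref{tested} therefore equals $\int Z(A_i-Lv)$, which is $O(\int\cE_0)$ by \eqref{key}.

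\emph{Step 3.} It remains to bound $\int\cE_0$ and $G$. For all $a,x\in\Sn$,
\[
|\ell(x)-\ell(a)|\ls|\n K(a)|\,d(a,x)+d(a,x)^2 .
\]
For $a$ near the equator this follows from \eqref{equator}, as $\ell$ is Lipschitz. For other $a$ it follows from Taylor's formula. In the coordinate $w$ of Lemma \ref{one} we deduce that $|g_i-g_i(a_i)|\ls\omega_i(1+|w|^2)$. The function $(1+|w|^2)^{2-n}$ is integrable because $n\ge5$. Together with \eqref{overlap}, this gives
\[
\int\cE_0\ls R+G^2 .
\]
Now Step 2 with $Z=\d_i$, and $\int\d_i^p\d_j\ls\e_{ij}$, give $G\ls\max\omega_i+\s+R+G^2\ls R^{1/2}+G^2$. As $G\to0$, we conclude that $G^2\ls R$ and $\int\cE_0\ls R$.
\end{proof}

\subsection{The balancing conditions}

Put $\tau_i=t_i$ for a boundary index and $\tau_i=t_i^2$ for an interior index. Let $\beta=k\kappa_2/2$.

\begin{pro}\label{bal}
For every $i$,
\begin{align*}
(E_i)&\qquad k\e+\sum_{j\ne i}\g_{ij}\,t_i\partial_{t_i}\e_{ij}=\Lambda_i\tau_i+O(R),\\
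(F_i)&\qquad X_i+\sum_{j\ne i}\g_{ij}\n_{a_i}\e_{ij}=O(t_i+R/t_i).
\end{align*}
Here $\g_{ij}=\g\,\frac{\a_j}{\a_i}\big(1+O(q_{ij}^{-1})\big)\asymp1$, and
\[
\begin{array}{lll}
X_i=\n\ell_1(a_i),&\Lambda_i=\beta\,\partial_\nu\ell(a_i)&\text{for a boundary index},\\[3pt]
X_i=\n\ell(a_i),&\Lambda_i=-\frac1{n-2}\Delta\ell(a_i)+o(1)&\text{for an interior index}.
\end{array}
\]
\end{pro}

\begin{proof}
Let $\partial$ stand for $t_i\partial_{t_i}$ or $t_i\n_{a_i}$. Take $Z=\partial\d_i$ in \eqref{tested} and multiply by $(p+1)/(S\a_i)$, where $S=\int\d_i^{p+1}$. Since $p\int\d_i^{p-1}Z\d_j=\partial\langle\d_i,\d_j\rangle$, Lemma \ref{two} turns the sum into $\sum\g_{ij}\partial\e_{ij}$.

We drop the index $i$ and use the notation of Lemma \ref{one}. By that lemma the first term becomes $[w\cdot\n_wg]$ or $(1-\l^{-2})[\n_wg]$, where
\[
g=\text{const}+k\e\log\frac{1+|w|^2}{1+|w|^2/\l^2}+\ell(\Pi_a(tw)).
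\]
The logarithmic term is radial. It contributes $0$ to $[\n_wg]$, and $k\e+O(\e t^2)=k\e+O(R)$ to $[w\cdot\n_wg]$.

For a boundary index, evenness gives
\[
\n(\ell\circ\Pi_a)(\xi)=\n\ell_1(a)-\partial_\nu\ell(a)\operatorname{sgn}(\xi\cdot\nu)\,\nu+O(|\xi|).
\]
So $\ell$ contributes $tX+O(t^2)$ to $[\n_wg]$, and $-\beta t\,\partial_\nu\ell(a)+O(t^2)$ to $[w\cdot\n_wg]$. Here $t^2\ls R$ by \eqref{equator}.

For an interior index,
\[
\n(\ell\circ\Pi_a)(\xi)=\n\ell(a)+D^2\ell(a)\xi+O\big(|\xi|\,\varpi(|\xi|)+\mathbf 1_{\{|\xi|\ge d\}}\big),
\]
where $\varpi$ is a fixed bounded function with $\varpi(0^+)=0$. The two contributions are now $tX+o(t^2)$ and $t^2\Delta\ell(a)/(n-2)+o(t^2)$, up to an error from the indicator function. By \eqref{mirror}, that error is at most a constant times
\[
t\,(t/d)^{n-1}\le t^2(t/d)^{n-2}+(t/d)^n=o(t^2)+O(R).\qedhere
\]
\end{proof}

\subsection{Analysis of the balancing conditions}

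From here on the argument is finite dimensional. Order the indices so that $\tau_1\le\dots\le\tau_N=:\tau$.

\begin{lem}\label{apriori}
For every $i$ we have $\s_i+\omega_i\ls\tau_i+R$. Moreover
\[
R\ls\tau^2+\s^{\frac n{n-2}}\ls\tau^{\frac n{n-2}} .
\]
\end{lem}

\begin{proof}
Let $j>i$. We claim that $t_i/t_j=o(q_{ij})$. This is clear if $t_j\ge t_i$. Otherwise $i$ is interior and $j$ is a boundary index, so that $q_{ij}\gtrsim d_i^2/(t_it_j)$, and the claim follows from \eqref{mirror}. By Lemma \ref{der}(i), $t_i\partial_{t_i}\e_{ij}\gtrsim\e_{ij}$. Hence $(E_i)$ gives
\[
\e+\s_i\ls\tau_i+R+\sum_{j<i}\s_j ,
\]
and $\e+\s_i\ls\tau_i+R$ by induction. The bound $t_i|\n K(a_i)|\ls\tau_i+R$ is trivial for a boundary index. For an interior index it follows from $(F_i)$ and Lemma \ref{der}(ii).

The definition of $R$ now gives $R\ls(\tau+R)^2+\s^{n/(n-2)}\ls(\tau+R)^{n/(n-2)}$. Since $R\to0$, the powers of $R$ can be absorbed.
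\end{proof}

\subsubsection{The least concentrated bubbles}
Call $i$ \emph{leading} if $\tau_i\asymp\tau$. By Lemma \ref{apriori}, $\s_j=o(\tau)$ if $j$ is not leading.

\begin{lem}\label{int}
If $i$ is leading and interior, then $a_i$ tends to a critical point $y$ of $K$ off the equator, and $d(a_i,y)\ls t_i$. No other leading index has the same limit.
\end{lem}

\begin{proof}
Lemma \ref{apriori} gives $|\n K(a_i)|\ls t_i$, so the first assertion follows from \eqref{equator} and (H1). Another leading index $j$ with limit $y$ would be interior, with $t_j\asymp t_i$ and $|a_i-a_j|\ls t_i$. This contradicts $q_{ij}\to\infty$.
\end{proof}

Let $B$ be the set of leading boundary indices, and put
\[
s=\min_{i\ne j\in B}|a_i-a_j|,\qquad \zeta=\max_{i\in B,\ j\notin B}|\n_{a_i}\e_{ij}| .
\]
If there are no such pairs we take $s=1$, respectively $\zeta=0$. Since $q_{ij}\to\infty$, we have $\tau=o(s)$. As $t_it_j\le\tau$, Lemma \ref{der}(iii) gives
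\begin{equation}\label{far}
\e_{ij}+|\n_{a_i}\e_{ij}|\ls\tau^k=o(\tau)\qquad\text{if }\lim a_i\ne\lim a_j .
\end{equation}
By Lemma \ref{int}, this covers all pairs of leading indices not both in $B$. Therefore
\begin{equation}\label{sigma}
\s\ls(\tau/s)^{n-2}+\tau^k+\sum_{j\text{ not leading}}\s_j .
\end{equation}
The next lemma bounds $s$ from below.

\begin{lem}\label{sep}
$\tau^{n-2}/s^{n-1}\ls s+\zeta+R/\tau$.
\end{lem}

\begin{proof}
Denote the left side by $f$. We may assume $s\to0$. Let $i_0$ belong to a pair realizing $s$, and let $B'=\{j\in B:|a_j-a_{i_0}|\ls s\}$. The limits $\xi_j=\lim(a_j-a_{i_0})/s$, $j\in B'$, are distinct, and there are at least two of them.

For $i\in B'$, the indices in $B\setminus B'$ contribute $o(f)$ to $(F_i)$, by Lemma \ref{der}(iii). By Lemma \ref{der}(iv) there are then constants $c_{ij}>0$ such that, in $\R^{n+1}$,
\[
\n\ell_1(a_i)+f\sum_{j\in B'\setminus\{i\}}c_{ij}(\xi_j-\xi_i)=o(f)+O(\tau+\zeta+R/\tau).
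\]
Choose $i,i'\in B'$ with $|\xi_{i'}-\xi_i|$ maximal, and let $e=\xi_{i'}-\xi_i$. Then
\[
(\xi_j-\xi_i)\cdot e\ge0\ge(\xi_j-\xi_{i'})\cdot e\qquad\text{for all }j\in B'.
\]
Subtract the equation for $i'$ from the one for $i$, and take the scalar product with $e$. The sums contribute at least $c_{ii'}|e|^2f$, while $\n\ell_1(a_i)-\n\ell_1(a_{i'})=O(s)$. Since $\tau=o(s)$, the lemma follows.
\end{proof}

\subsubsection{Absence of towers, location and speeds}

\begin{pro}\label{rates}
Every index is leading, $\lim\Lambda_i>0$, and $\Lambda_i\tau_i=(k+o(1))\e$. For a boundary index, $a_i$ tends to a critical point of $K_1$.
\end{pro}

\begin{proof}
We first show that $\s=o(\tau)$. Put $r=\tau^{1/(n-2)}$, so that $R/\tau\ls r^2$. Let $i\in B$ and $j\notin B$. We combine $\e_{ij}\ls\tau_j+R$ with Lemma \ref{der}(ii). If $\tau_j\le R$, then $|\n_{a_i}\e_{ij}|\ls R/\tau=o(r)$. Otherwise
\[
|\n_{a_i}\e_{ij}|\ls\frac{r\,\tau_j}{(\tau t_j)^{1/2}}=r\Big(\frac{\tau_j}\tau\cdot\frac{\tau_j}{t_j}\Big)^{1/2}=o(r),
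\]
because both fractions are at most $1$ and, as $j\notin B$, one of them tends to $0$. Lemma \ref{sep} now reads
\[
\tau^{n-2}/s^{n-1}\ls s+o(r).
\]
If $s\ls r^{n-3}$, the left side is $\gtrsim r$, while the right side is $o(r)$ since $n\ge5$. Hence $s/r^{n-3}\to\infty$, which means $(\tau/s)^{n-2}=o(\tau)$. By \eqref{sigma}, $\s=o(\tau)$.

For $i\in B$, $(F_i)$ now gives $\n K_1(a_i)\to0$. By Lemma \ref{int}, (H1) and (H2), it follows that $\lim\Lambda_i\ne0$ for every leading $i$. On the other hand, $(E_i)$ has become
\[
k\e=\Lambda_i\tau_i+o(\tau)\qquad\text{for all }i .
\]
Taking $i=N$ gives $\e\asymp\tau$. So $\Lambda_i\tau_i=(k+o(1))\e$ for all $i$. Since $\Lambda_i$ is bounded, every $i$ is leading and $\lim\Lambda_i>0$.
\end{proof}

\subsubsection{Boundary clusters}

\begin{pro}\label{cluster}
We have $s\gtrsim\e^{(n-2)/n}$ and $R\ls\e^2$. If $B_z$ denotes the set of indices with limit $z\in\partial\Sn_+$, then
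\begin{equation}\label{force}
\n\ell_1(a_i)+\sum_{j\in B_z\setminus\{i\}}\g_{ij}\n_{a_i}\e_{ij}=O(\e)\qquad\text{for }i\in B_z .
\end{equation}
\end{pro}

\begin{proof}
All indices are leading and $\tau\asymp\e$. So $\zeta\ls\tau$ by Lemma \ref{int} and \eqref{far}. Also $R\ls\tau^2+(\tau/s)^n$ by \eqref{sigma} and Lemma \ref{apriori}. Lemma \ref{sep} therefore gives
\[
\frac{\tau^{n-2}}{s^{n-1}}\ls s+\tau+\frac\tau s\cdot\frac{\tau^{n-2}}{s^{n-1}} .
\]
Since $\tau=o(s)$, we get $s^n\gtrsim\tau^{n-2}$, and then $R\ls\tau^2$. Now \eqref{force} follows from $(F_i)$ and \eqref{far}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{rates}, $\l_i\ls1/\e$. Hence $\l_i^\e\to1$, and \eqref{par} gives $\a_i=K(a_i)^{-(n-2)/4}+o(1)$. By Lemma \ref{int}, the bubbles centered in the open lower hemisphere concentrate away from the equator, so they tend to $0$ in $H^1(\Sn_+)$. Restricting Proposition \ref{dec} to $\Sn_+$ gives the stated decomposition, and in particular blow up.

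Statements (a) and (b) are Lemma \ref{int} and Proposition \ref{rates}. Indeed $\l_i=2/t_i$, and $\Lambda_i$ tends to $-\Delta K(y)/((n-2)K(y))$ or to $\beta\,\partial_\nu K(z)/K(z)$.

Let $z$ be a boundary blow up point. By (H2), $|\n\ell_1(a_i)|\asymp d(a_i,z)$ for $i\in B_z$. If $B_z=\{i\}$, then \eqref{force} gives $d(a_i,z)\ls\e$. This is the first case of (c).

Suppose that $m=\#B_z\ge2$, and put
\[
t=\frac{2K(z)\,\e}{\kappa_2\,\partial_\nu K(z)},\qquad \rho=\big(\g K(z)\,t^{n-2}\big)^{1/n}\asymp\e^{\frac{n-2}n}.
\]
For $i,j\in B_z$ we have $t_i/t\to1$ and $\g_{ij}\to\g$. By \eqref{kappa}, $b_i=(a_i-(a_i\cdot z)z)/\rho$. Since $s\gtrsim\rho$, the sum in \eqref{force} is $O(\e^{n-2}/\rho^{n-1})=O(\rho)$. Hence $d(a_i,z)\ls\rho$. The $b_i$ are thus bounded and uniformly separated, and along a subsequence they converge to distinct limits $\bar b_i$. Multiplying \eqref{force} by $K(z)/\rho$ and using Lemma \ref{der}(iv), we obtain
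\begin{equation}\label{limit}
D^2K_1(z)\,b_i+(n-2)\sum_{j\in B_z\setminus\{i\}}\frac{b_j-b_i}{|b_j-b_i|^n}=o(1).
\end{equation}
The left side is $\n_{\xi_i}\cF_{z,m}(b)$, which proves (d). At most one $\bar b_i$ vanishes, and for the other indices $d(a_i,z)/\e\asymp\e^{-2/n}\to\infty$. This is the second case of (c). \qed

\begin{rem}\label{exception}
The exception in (c) cannot be dropped; compare \cite[Remark 6.5]{AB}. Let $n\ge6$, and let $K$ be smooth and satisfy (H1) and (H2). Let $z$ be a critical point of $K_1$ such that $\partial_\nu K(z)>0$ and $D^2K_1(z)$ has exactly one positive eigenvalue, which is simple.

At a critical point of $\cF_{z,3}$, let $e$ be an eigenvector with negative eigenvalue. The equation for the index maximizing $\xi_i\cdot e$ shows that this maximum is at most $0$. The same holds for $-e$, so all $\xi_i$ lie on the positive eigenline. There $\cF_{z,3}$ is proper and strictly convex for each ordering of the points. Up to order it thus has exactly one critical point, of the form $(\bar b,0,-\bar b)$. This point is non degenerate, as the Hessian is positive along the line and negative across it. By \cite[Theorem 1.4]{ABb}, a non degenerate critical point of $\cF_{z,3}$ yields solutions with zero weak limit and three bubbles at $z$.

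For these solutions, Proposition \ref{cluster} and $(E_i)$ give $t_i/t=1+O(\e^{(n-4)/n})$. Also $G\ls\e$ gives $\a_j/\a_i=1+O(\rho)$, and $q_{ij}\asymp\e^{-4/n}$. So the right side of \eqref{limit} is $O(\e^{2/n})$. By non degeneracy the middle point satisfies $b_i=O(\e^{2/n})$. Thus $d(a_i,z)=O(\e)$, although $z$ is non simple.
\end{rem}

\section{Appendix}

Let $U(w)=c_0(1+|w|^2)^{-k}$ on $\R^n$, so that $S=\int_{\R^n}U^{p+1}$. The constants below follow from
\[
\int_{\R^n}(1+|w|^2)^{-b}\,dw=\pi^{n/2}\,\Gamma(b-\tfrac n2)/\Gamma(b).
\]

\begin{lem}\label{two}
The number $q_{ij}$ is conformally invariant. There is a function $\Phi$, depending only on $n$, such that $\langle\d_i,\d_j\rangle=\Phi(\e_{ij})\ls\e_{ij}$ and
\[
\tfrac{p+1}S\,\Phi'(\e_{ij})=\g\big(1+O(q_{ij}^{-1})\big)\qquad\text{as }q_{ij}\to\infty .
\]
Moreover, for $n\ge5$,
\begin{equation}\label{overlap}
\int_{\{\d_j\le\d_i\}}\big(\d_i^{p-1}\d_j^2+\d_i\d_j^p\big)\ls\e_{ij}^{\frac n{n-2}} .
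\end{equation}
\end{lem}

\begin{proof}
Associate with $\d_{a,\l}$ the point $P=\frac12(\l+\l^{-1},(\l-\l^{-1})a)$ of the unit hyperboloid in Minkowski space. Then $\d_{a,\l}(x)$ is a constant times the power $-k$ of the Lorentz product of $P$ and $(1,x)$. Conformal maps act on $P$ by Lorentz transformations, and $q_{ij}$ is twice the Lorentz product of $P_i$ and $P_j$. So $q_{ij}$ is invariant, and it determines the pair up to a conformal map.

After such a map and a stereographic projection, we may assume that $\d_i=U$ and $\d_j=U_\mu:=\mu^kU(\mu\,\cdot)$, where $\mu\le1$ and $\mu+\mu^{-1}=q_{ij}$. Then $\Phi=\int_{\R^n}U^pU_\mu\ls\mu^k$. Also
\[
\mu\partial_\mu U_\mu=kc_0\mu^k\big(1+O(\mu|w|)\big),\qquad \mu\partial_\mu\e_{ij}=k\mu^k\big(1+O(\mu^2)\big).
\]
Since $|w|U^p$ is integrable, $\Phi'=c_0\int_{\R^n}U^p+O(\mu)=\g S/(p+1)+O(\mu)$.

For \eqref{overlap} we may assume $\mu<1$. Then $\{U_\mu\le U\}=\{|w|\le\mu^{-1/2}\}$. For $\theta\in\{2,p\}$ we have $2k\theta>n$, and so
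\[
\int_{\{U_\mu\le U\}}U^{p+1-\theta}U_\mu^\theta\ls\mu^{k\theta}\int_{|w|\le\mu^{-1/2}}(1+|w|)^{2k\theta-2n}\,dw\ls\mu^{n/2}.\qedhere
\]
\end{proof}

\begin{lem}\label{der}
Let $\l_i,\l_j,q_{ij}\to\infty$, and let $\top$ denote projection onto $T_{a_i}\Sn$. Then:
\begin{enumerate}
\item[(i)] $|t_i\partial_{t_i}\e_{ij}|\ls\e_{ij}$ and $t_i\partial_{t_i}\e_{ij}\ge k\e_{ij}\big(1-2t_i/(t_jq_{ij})\big)$;
\item[(ii)] $|\n_{a_i}\e_{ij}|\ls\e_{ij}^{\frac{n-1}{n-2}}(t_it_j)^{-1/2}\le\e_{ij}/t_i$;
\item[(iii)] $\e_{ij}+|a_i-a_j|\,|\n_{a_i}\e_{ij}|\ls(t_it_j)^k|a_i-a_j|^{2-n}$;
\item[(iv)] if $t_i\asymp t_j$, then
$\displaystyle\n_{a_i}\e_{ij}=\big(n-2+O(q_{ij}^{-1})\big)(t_it_j)^k\frac{(a_j-a_i)^\top}{|a_j-a_i|^n}$.
\end{enumerate}
\end{lem}

\begin{proof}
Differentiating \eqref{q} gives $q_{ij}-2t_i/t_j\le-t_i\partial_{t_i}q_{ij}\le2q_{ij}$, which implies (i). It also gives
\[
\n_{a_i}\e_{ij}=(n-2)(1-\l_i^{-2})(1-\l_j^{-2})\frac{(a_j-a_i)^\top}{t_it_j\,q_{ij}^{n/2}} .
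\]
For (ii) and (iii), use $|a_i-a_j|^2\ls t_it_jq_{ij}$ and $q_{ij}\ge t_i/t_j$. For (iv), use $q_{ij}=|a_i-a_j|^2/(t_it_j)+O(1)\ls\l_i^2$.
\end{proof}

\begin{lem}\label{one}
Let $\d=\d_{a,\l}$ and $t=2/\l$. Use on $\Sn$ the coordinate $w\in T_a\Sn\simeq\R^n$ given by
\[
x=\Pi_a(tw),\qquad \Pi_a(\xi)=\frac{(4-|\xi|^2)a+4\xi}{4+|\xi|^2},
\]
and write $[h]=S^{-1}\int_{\R^n}hU^{p+1}dw$. The map $\Pi_a$ agrees with $\exp_a$ to second order at $0$, $d(a,x)\le t|w|$, and $\d^{p+1}dx=U^{p+1}dw$. For a Lipschitz function $g$ on $\Sn$,
\[
\frac{p+1}S\int g\,\d^p\,t\partial_t\d=[w\cdot\n_wg],\qquad
\frac{p+1}S\int g\,\d^p\,t\n_a\d=(1-\l^{-2})[\n_wg].
\]
Finally, $\big[\frac{2|w|^2}{1+|w|^2}\big]=1$, $[|w|^2]=\frac n{n-2}$ and $[|w_n|]=\frac{\Gamma((n-1)/2)}{\sqrt\pi\,\Gamma(n/2)}=\beta$.
\end{lem}

\begin{proof}
The map $\Pi_a$ is an inverse stereographic projection. It has conformal factor $(1+|\xi|^2/4)^{-1}$, and $d(a,\Pi_a(\xi))=2\arctan(|\xi|/2)$. Substituting $x=\Pi_a(tw)$ into $\d$ and its derivatives gives
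\begin{equation}\label{chart}
\d=\frac{c_0}{t^k}\Big(\frac{1+|w|^2/\l^2}{1+|w|^2}\Big)^k,\quad
\frac{t\partial_t\d}\d=k\frac{|w|^2-1}{|w|^2+1},\quad
\frac{t\n_a\d}\d=(1-\l^{-2})\frac{2k\,w}{1+|w|^2}.
\end{equation}
Since $(p+1)k=n$, the last two expressions multiplied by $(p+1)U^{p+1}$ equal $-\operatorname{div}(wU^{p+1})$ and $-(1-\l^{-2})\n U^{p+1}$. Integration by parts gives the two identities. The three averages are Beta integrals; for the last one, note that the density of $w_n$ is proportional to $(1+w_n^2)^{-(n+1)/2}$.
\end{proof}

\end{document}
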